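# A short proof that Hedetniemi's conjecture fails for five colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wrochna's theorem on the chromatic number of exponential graphs, under a weaker hypothesis. The original proof establishes a property for all pairs of colours in five rounds of propagation. We replace this by one greedy choice. The only result quoted without proof is the Borsuk–Ulam theorem. We also recover Wrochna's small counterexample, with a smaller first factor, and show that the same greedy choice handles four colours.

## 1. Introduction

In the product $G\times H$, the pairs $(u,x)$ and $(v,y)$ are adjacent when $uv\in E(G)$ and $xy\in E(H)$. A *counterexample for $c$ colours* is a pair of finite simple graphs with $\chi(G),\chi(H)>c$ and $\chi(G\times H)\le c$. Hedetniemi [3] conjectured that there are none.

The *exponential graph* $K_c^G$ has as vertices all functions $V(G)\to\{0,\dots,c-1\}$. Functions $f,g$ are adjacent if $f(u)\ne g(v)$ whenever $u,v$ are adjacent in $G$. The map $(v,f)\mapsto f(v)$ properly colours $G\times K_c^G$, and a loop in $K_c^G$ is a proper $c$-colouring of $G$. So, as El-Zahar and Sauer [1] observed, it suffices to find $G$ with $\chi(G)>c$ and $\chi(K_c^G)>c$.

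Let $\Gamma_wG$ be the graph on $V(G)$ that joins the ends of every walk of length exactly $w$ in $G$. A graph with a loop has no proper colouring.

### Previous results

El-Zahar and Sauer [1] proved the conjecture for $c=3$. Shitov [6] disproved it for large $c$, Zhu [11] for $c=125$, and Tardif [8] for $c\ge13$. Wrochna then proved the following.

**Theorem W** (Wrochna [10]).

- **(a)** *Let $k,n,c$ be positive integers with $c\ge n+1$, $c\ge 2k+1$ and $c\ge5$. If $\chi(\Gamma_{13}G)\le nk$, then $\chi(K_c^G)>c$.*
- **(b)** *There is a counterexample for every $c\ge5$.*
- **(c)** *For $c=5$ there is one whose factors have at most $4686$ and $30$ vertices.*

Tardif [9] extended the method to the last open case, $c=4$; see the survey [12]. Recently Raanes [5] constructed graphs of arbitrarily large chromatic number whose product is $4$-colourable. His proof uses Hom complexes, Dold's theorem, and a theorem of Basu and Ghosh on equivariant maps between representation spheres. It gives (b), but not (a) or (c).

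### What is new

**Theorem 1.** *Let $c\ge4$. If $\chi(\Gamma_7G)\le(c-1)(c-3)$, then $\chi(K_c^G)>c$.*

This contains Theorem W(a). Indeed, $\Gamma_7G\subseteq\Gamma_{13}G$, since a walk can retrace an edge, and the hypotheses of (a) give $n\le c-1$ and $k\le(c-1)/2\le c-3$.

The main point is the proof. Wrochna passes through five successive families of two-valued functions, each with its own excluded colours, until he knows how *every* ordered pair of colours behaves. Only then does he apply a clique argument.

We start from the opposite end. On an independent set at most one colour behaves badly, and we choose colours that avoid it. One two-valued function then does the work of the five families.

Section 2 proves Theorem 1. Section 3 deduces (b) directly from the Borsuk–Ulam theorem, without the graphs $\Omega_dK_n$ used in [10] or the theorem on their chromatic number. The last two sections are independent complements. Section 4 proves (c) with $1500$ in place of $4686$. Section 5 iterates the greedy choice to obtain Tardif's case $c=4$.

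The normalisation by constant functions and the use of almost constant functions follow [6, 10, 11]. Colourings of $\Gamma_wG$, called wide colourings [7], were brought to this problem by Tardif [8]. The use of walks of exact length is from [10]. Choosing a function after the colouring is known has a precedent, for very large $c$, in Shitov's counting argument [6].

## 2. Proof of Theorem 1

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices with a neighbour in $X$. Let $N^d$ be the $d$-th iterate of $N$; it preserves unions. By looking at the middle edge of a walk, we see that $N^d(S)$ is independent in $G$ whenever $S$ is a colour class of a proper colouring of $\Gamma_{2d+1}G$.

For distinct colours $x,y$, write $[x\,|\,y]_X$ for the function equal to $x$ on $X$ and to $y$ elsewhere.

Suppose that $\Phi$ is a proper $c$-colouring of $K_c^G$. The constant functions form a clique, so we may assume that the constant $i$ gets colour $i$. We use three immediate facts.

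**(F1)** *$\Phi(f)$ is a value of $f$.* If $f$ omits $i$, it is adjacent to the constant $i$.

**(F2)** *If $X$ is independent and $x$ is a colour, then $\Phi([x\,|\,b]_X)=b$ for all but at most one $b\ne x$.* These functions are pairwise adjacent, so at most one gets colour $x$. Now apply (F1).

**(F3)** *Suppose two functions have no common value except possibly $i$. If one takes the value $i$ only in $X$, and the other only outside $N(X)$, then they are adjacent.* No edge joins $X$ to the complement of $N(X)$.

**Proof of Theorem 1.** Label the colour classes of $\Gamma_7G$ as $S_{q,a}$, where $1\le q\le c-1$ and $1\le a\le c-3$. Empty classes are allowed. Put $S_q=\bigcup_aS_{q,a}$.

Fix $q$. Each set $N^3(S_{q,a})$ is independent. By (F2), for each $a$ at least $c-3$ colours $b\notin\{0,q\}$ satisfy
$$\Phi\big([q\,|\,b]_{N^3(S_{q,a})}\big)=b.$$
There are only $c-3$ indices $a$, so we can greedily choose **distinct** such colours $b_1,\dots,b_{c-3}$. Define
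$$
g(v)=\begin{cases}
b_a&\text{if $a$ is the least index with }v\in N^2(S_{q,a}),\\
0&\text{if }v\notin N^2(S_q).
\end{cases}
$$

By (F3) with $i=b_a$ and $X=N^2(S_{q,a})$, the function $g$ is adjacent to $[q\,|\,b_a]_{N^3(S_{q,a})}$. Thus $\Phi(g)\neq b_a$ for every $a$, and so $\Phi(g)=0$.

By (F3) with $i=0$ and $X=N(S_q)$, the function $h_q=[0\,|\,q]_{N(S_q)}$ is adjacent to $g$. Hence $\Phi(h_q)=q$.

Finally, let $f$ be the function equal to $q$ on $S_q$ for each $q$. It omits $0$. By (F3) with $i=q$ and $X=S_q$, it is adjacent to every $h_q$. So $\Phi(f)\notin\{1,\dots,c-1\}$, contradicting (F1). ∎

## 3. The first factor

We use the Borsuk–Ulam theorem in its covering form [4, Theorem 2.1.1]: *if $c$ open sets cover the sphere $S^{c-1}$, then one of them contains two antipodal points.*

The next lemma is known (see [7]), and the graph in it is a finite Borsuk graph [2]. We include a proof for completeness.

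**Lemma 2.** *For every $c\ge2$ and every odd $w\ge1$, there is a finite simple graph $G$ with $\chi(G)>c$ and $\chi(\Gamma_wG)\le c+1$.*

**Proof.** Use the maximum norm on $\mathbb R^{c+1}$, and let
$$\Sigma=\Big\{x\in\mathbb R^{c+1}:\ \sum_i x_i=0,\ \ \sum_i|x_i|=2cw\Big\}.$$
Radial projection identifies $\Sigma$ with $S^{c-1}$ and preserves antipodes. By compactness, choose a finite set $V\subset\Sigma$ such that the open balls of radius $1/2$ about its points cover $\Sigma$. Let $G$ have vertex set $V$, with $x,y$ adjacent when $\|x+y\|<1$.

A point $x\in V$ has at most $c$ positive coordinates, and they sum to $cw$. So we can colour $x$ by an index $i$ with $x_i\ge w$. For any walk $x^0,\dots,x^w$ we have
$$\|x^0+x^w\|=\|(x^0+x^1)-(x^1+x^2)+\dots+(x^{w-1}+x^w)\|<w,$$
so its ends get different colours. Thus $\chi(\Gamma_wG)\le c+1$. In particular, $G$ has no loops.

Now partition $V$ into $c$ classes in any way. Their open $1/2$-neighbourhoods cover $\Sigma$, so one of them contains a pair $z,-z$. That class contains points $x,y$ with $\|x-z\|<1/2$ and $\|y+z\|<1/2$. These points are adjacent. Hence $\chi(G)>c$. ∎

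For $c\ge5$ we have $c+1\le(c-1)(c-3)$. So Lemma 2 with $w=7$, together with Theorem 1, gives a counterexample $(G,K_c^G)$. This proves Theorem W(b).

## 4. The size bound

To save vertices when $c=5$, we run the same three steps on two colour classes at once. The resulting second factor is Wrochna's $30$-vertex graph [10]. The smaller first factor comes from identifying vertices.

**Proposition 3.** *There is a counterexample for five colours whose factors have at most $1500$ and $30$ vertices.*

**Proof.** Take $G$ from Lemma 2 with $c=5$ and $w=7$, and delete its isolated vertices. Pair up the six colour classes of $\Gamma_7G$. This partitions $V(G)$ into sets $S_0,S_1,S_2$ such that each $N^3(S_q)$ induces a bipartite graph. Let $\beta_q$ properly colour that graph with the colours $q$ and $q'=(q+1)\bmod3$.

For each colour $b$, fix $j(b)\in\{3,4\}\setminus\{b\}$. Let $H$ be the subgraph of $K_5^G$ induced by the five constants, the function $f$ equal to $q$ on $S_q$, and the following eight functions for each $q\in\{0,1,2\}$:
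$$
\begin{aligned}
p_{q,b}&=\beta_q\text{ on }N^3(S_q),\ \ b\text{ elsewhere}&&(b\notin\{q,q'\}),\\
g_{q,b}&=[b\,|\,j(b)]_{N^2(S_q)}&&(b\notin\{q,q'\}),\\
h_{q,j}&=[j\,|\,q]_{N(S_q)}&&(j\in\{3,4\}).
\end{aligned}
$$
Then $H$ has at most $5+1+24=30$ vertices. It has no loops, since $\chi(G)>5$.

Suppose $\Phi$ is a proper $5$-colouring of $H$, normalised so that (F1) holds. For each $q$ the three functions $p_{q,b}$ form a triangle. One of them gets a colour outside $\{q,q'\}$, so $\Phi(p_{q,b})=b$ for some $b$. By (F3), consecutive terms of
$$p_{q,b},\quad g_{q,b},\quad h_{q,j(b)},\quad f$$
are adjacent. Hence $\Phi(g_{q,b})=j(b)$, then $\Phi(h_{q,j(b)})=q$, and so $\Phi(f)\ne q$. This holds for all three $q$, contradicting (F1). Thus $\chi(H)>5$.

Form $G'$ from $G$ by identifying vertices on which all the functions in $H$ agree. A proper colouring of $G'$ pulls back to $G$, so $\chi(G')>5$. Evaluation still properly $5$-colours $G'\times H$. A loop in $G'$ would therefore give a proper $5$-colouring of $H$, so $G'$ has no loops.

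It remains to count the vertices of $G'$. We have $S_q\subseteq N^2(S_q)$ and $N(S_q)\subseteq N^3(S_q)$. So the class of a vertex $v$ is determined by the following data:

- the index $f(v)$, with $3$ possibilities;
- for each of the two other indices $q$, whether $v\in N^2(S_q)$;
- for each $q$, one of $5$ possibilities: either $v\notin N^3(S_q)$, or else we record $\beta_q(v)$ and whether $v\in N(S_q)$.

Therefore $|V(G')|\le3\cdot2^2\cdot5^3=1500$. ∎

This completes the proof of all three parts of Theorem W.

## 5. Four colours

Tardif [9] reached $c=4$ by subdividing the colour classes in several rounds. With the greedy choice, this idea becomes a short induction.

**Theorem 4.** *Let $c\ge4$ and $r\ge0$. If $\chi(\Gamma_{6r+1}G)\le(c-2)^r$, then $\chi(K_c^G)>c$.*

**Proof.** Suppose $\Phi$ is a colouring as in Section 2. Call $X\subseteq V(G)$ *small* if $\Phi([0\,|\,b]_X)=b$ for all but at most one $b\ne0$. Independent sets are small by (F2). The set $V(G)$ is not small, since $[0\,|\,b]_{V(G)}$ is the constant $0$.

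*Claim. If $S=S_1\cup\dots\cup S_{c-2}$ and every $N^3(S_a)$ is small, then $S$ is small.*

Greedily choose distinct nonzero colours $b_1,\dots,b_{c-2}$ with $\Phi([0\,|\,b_a]_{N^3(S_a)})=b_a$. Let $j$ be the remaining nonzero colour. Put $g(v)=b_a$ for the least $a$ with $v\in N^2(S_a)$, and put $g(v)=j$ outside $N^2(S)$. Now apply (F3) and (F1) three times:

1. $g$ is adjacent to every $[0\,|\,b_a]_{N^3(S_a)}$, so it gets colour $j$.
2. $h=[j\,|\,0]_{N(S)}$ is adjacent to $g$, so it gets colour $0$.
3. For $b\notin\{0,j\}$, the function $[0\,|\,b]_S$ is adjacent to $h$, so it gets colour $b$.

This proves the claim.

We now show by induction on $r$ that a union of $(c-2)^r$ sets $T$, each with $N^{3r}(T)$ independent, is small. The case $r=0$ is (F2). For $r\ge1$, divide the sets into $c-2$ groups of equal size, with unions $S_1,\dots,S_{c-2}$. The induction hypothesis, applied to the sets $N^3(T)$ in each group, shows that every $N^3(S_a)$ is small. The claim completes the step.

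Applied to the colour classes of $\Gamma_{6r+1}G$, this shows that $V(G)$ is small, a contradiction. ∎

Take $c=4$ and $r=3$. Lemma 2 with $w=19$ gives a graph $G$ with $\chi(G)>4$ and $\chi(\Gamma_{19}G)\le5\le2^3$. By Theorem 4, $(G,K_4^G)$ is a counterexample for four colours.
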